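# A short proof of the Sankar–Wilson splitting of the $C_p$-equivariant dual Steenrod algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sankar and Wilson decomposed the $C_p$-spectrum $H\underline{\mathbb Z}_{(p)}\otimes H\underline{\mathbb Z}_{(p)}$ into explicit finite pieces. We give a short proof of their theorem at all primes. The only computations it takes as input are the classical dual Steenrod algebra and the cohomology of $C_p$ and of $\mathbb CP^\infty$.

## 1. The theorem

Let $p$ be any prime and $G=C_p$. Let $\rho$ be the real regular representation. Let $\lambda$ be $\mathbb C$ with the generator acting by $e^{2\pi i/p}$, and let $\lambda^k$ be its $k$-th tensor power. We work in genuine $G$-spectra, writing $\otimes$ for the smash product, $E^e$ for the underlying spectrum, and $\Phi E$ for geometric fixed points. Put
$$H=H\underline{\mathbb Z}_{(p)},\qquad A=H\otimes H,$$
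and regard $A$ as an $H$-algebra through the left factor. The $p$-th power map $S^\lambda\to S^2$ defines $\theta\colon S^{\lambda-2}\to S^0$, with cofiber $C\theta$. Let $M(p)$ be the mod $p$ Moore spectrum.

Let $K=K(\mathbb Z_{(p)},2)$ be the $p$-localization of $\mathbb CP^\infty$, with fundamental class $c\colon K\to\Sigma^2H^e$. For $j\ge1$, let $\gamma_j$ be the homology class dual to $c^j$, and set
$$s_j=c_*\gamma_j\in\pi_{2j-2}A^e .$$
The classes $s_{p^i}$ are the nonequivariant generators that Sankar and Wilson call $t_i$.

For $i\ge1$, put $d_i=2p^{i-1}\rho-\lambda$ and $n_i=(2p^i-2)\rho$. Define
$$X_i=S^0\oplus\bigoplus_{m\ge0}\Sigma^{mn_i}\Big(\bigoplus_{k=1}^{p-1}\Sigma^{kd_i}C\theta\ \oplus\ \Sigma^{n_i}M(p)\Big),\qquad X=\bigotimes_{i\ge1}X_i .$$
In the notation of [SW], $X_i=S^0\oplus(S^0[Nt_i]\otimes T_\theta(t_i))$. The infinite product is the colimit along the inclusions $S^0\to X_i$. By distributivity, $X$ is a direct sum of finite $G$-spectra.

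For $t_i\in\pi_{d_i}A$, let $Nt_i\in\pi_{n_i}A$ be the Hill–Hopkins–Ravenel norm of its underlying class. If $\theta t_i=0$ and $pNt_i=0$, then nullhomotopies give extensions
$$\hat t_i\colon\Sigma^{d_i}C\theta\to A,\qquad \widehat{Nt_i}\colon\Sigma^{n_i}M(p)\to A .$$
Map the summands of $X_i$ to $A$ by $1$, $(Nt_i)^mt_i^{k-1}\hat t_i$ and $(Nt_i)^m\widehat{Nt_i}$. Multiplying over $i$ and extending $H$-linearly gives
$$f\colon H\otimes X\longrightarrow A .$$

**Theorem.**

- **(a)** There are classes $t_i\in\pi_{d_i}A$, for $i\ge1$, with underlying classes $s_{p^i}$ and with $\theta t_i=0$.
- **(b)** Any such classes satisfy $pNt_i=0$.
- **(c)** For any such classes, and any extensions $\hat t_i$ and $\widehat{Nt_i}$, the map $f$ is an equivalence.

The main theorem of Sankar and Wilson [SW] is the case in which $\widehat{Nt_i}$ is constructed from the chosen nullhomotopy of $\theta t_i$. Here the two extensions may be chosen independently.

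### Previous work

Hu and Kriz [HK] computed the $C_2$-equivariant mod 2 dual Steenrod algebra. Hill and Hopkins [HH] rederive its additive structure from the Reduction Theorem of [HHR]. For odd $p$, Hu, Kriz, Somberg and Zou [HKSZ] determine the mod $p$ algebra together with its structure maps. They use the cohomology of equivariant projective and lens spaces, and they note that comparison with [SW] is a step in their calculation. Pan [P], extending work of Caruso, computes a different object, the integer-graded Steenrod algebra of $C_{p^n}$.

To my knowledge, the simplest existing proof of the integral splitting at all primes is the original one. Numbered references to [SW] are to its arXiv version.

### What is new

We keep the outline of [SW]: obtain the classes from projective spaces, check $f$ on underlying spectra, and show that $\Phi f$ is an injection between vector spaces of equal dimension. We remove most of the machinery used to carry this out.

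| Step | In [SW] | Here |
|---|---|---|
| Constructing $t_i$ | Equivariant Dold–Thom theorem, identification of $K(\underline{\mathbb Z},\lambda)$, Lewis's splitting theorem | $S^W/G$ is simply connected |
| $\theta t_i=0$ | Pontryagin products, the $RO(G)$-graded ring $\pi_\star H$, separate arguments for $i=1$ and $i\ge2$ | The same connectivity, and $p\mid\theta^2$ |
| $\Phi f$ is injective | A comparison theorem with Tate spectra, dévissage of Mackey functors, limits of Postnikov towers | Homology of a finite $G$-spectrum is bounded above |
| Equal dimensions | Matching monomial bases indexed by four sequences | A telescoping product |

The third replacement also closes a gap: the criterion used in the arXiv version of [SW] is false as stated (Remark 1).

Some other ideas are borrowed. Extracting classes from projective space is Milnor's method [M], and the cell structure in §3 is the standard one used in [L] and [SW]. The orbit-space argument for (1) is the one behind the Gap Theorem [HHR]. The idea of comparing with $K$ by means of $\theta$, and the transfer argument for (b), come from [SW]. No result of [SW] is assumed.

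## 2. Standard facts

General references for the equivariant material are [GM] and [HHR]. Homology and cohomology of $G$-spaces mean the theories represented by $H$. Identifications of representation spheres can introduce signs in $H$-modules. These never matter below, and we suppress them.

**Constant coefficients.** In integer degrees, $\widetilde H^*(Y)$ is the ordinary $\mathbb Z_{(p)}$-cohomology of $Y/G$. If $W\ne0$ is a complex representation, then $S^W/G$ is the unreduced suspension of the connected space $S(W)/G$, so it is simply connected. Hence
$$\pi_WH=\widetilde H^0(S^W)=0,\qquad \pi_{W-1}H=\widetilde H^1(S^W)=0. \tag{1}$$

**Transfers.** Restriction and transfer satisfy the Frobenius relation
$$y\cdot\operatorname{tr}_\alpha(z)=\operatorname{tr}_{|y|+\alpha}(\operatorname{res}(y)\,z),$$
where the subscript is the $RO(G)$-degree of the result. In $\pi_\star H$ we have $p=\operatorname{tr}_0(1)$ and $\theta=\operatorname{tr}_{\lambda-2}(1)$. To see the latter, follow $z\mapsto z^p$ by the collapse onto a small disc about $1$. The composite is the Pontryagin–Thom collapse onto the free orbit of $p$-th roots of unity, followed by the fold map. Since $\operatorname{res}\theta=p$, we get
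$$\theta^2=p\cdot\operatorname{tr}_{2\lambda-4}(1). \tag{2}$$

**Geometric fixed points.** The functor $\Phi$ preserves sums, cofibers and smash products, and it sends $\Sigma^\infty Y$ to $\Sigma^\infty Y^G$. There is a natural cofiber sequence $E_{hG}\to E^G\to\Phi E$. In particular, $E^G\simeq\Phi E$ when $E^e\simeq0$, and a map $f$ is an equivalence when $f^e$ and $\Phi f$ are.

The spectrum $H^G=H\mathbb Z_{(p)}$ is the connective cover of $H^{hG}$. It follows that $\Phi H$ is the connective cover of the Tate spectrum $H^{tG}$, so $\pi_*\Phi H=\mathbb F_p[b]$ with $|b|=2$. The map $H^G\to\Phi H$ extends to a map $\iota\colon H\mathbb F_p\to\Phi H$, and the maps $b^k\iota$ give an equivalence $\bigoplus_{k\ge0}\Sigma^{2k}H\mathbb F_p\simeq\Phi H$. Thus, for every $G$-spectrum $Y$,
$$\pi_*\Phi(H\otimes Y)\cong\mathbb F_p[b]\otimes H_*(\Phi Y;\mathbb F_p)\quad\text{as }\mathbb F_p[b]\text{-modules}. \tag{3}$$

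**The classical algebra.** Let $B=\pi_*(H\mathbb F_p\otimes H^e)$, the dual of the Steenrod algebra modulo the left ideal generated by the Bockstein. Milnor's calculation [M] describes it in terms of classes $z_i,\tau_i$ ($i\ge1$) of degrees $2p^i-2$ and $2p^i-1$.

- For $p$ odd, $B=\mathbb F_p[z_1,z_2,\dots]\otimes\Lambda(\tau_1,\tau_2,\dots)$. Up to sign, these generators are the conjugates of Milnor's.
- For $p=2$, put $z_i=\bar\xi_i^{\,2}$ and $\tau_i=\bar\xi_{i+1}$. Then $B=\mathbb F_2[z_1,\tau_1,\tau_2,\dots]$ and $z_{i+1}=\tau_i^2$.

In both cases the monomials $\prod_i z_i^{a_i}\tau_i^{\epsilon_i}$, with $a_i\ge0$ and $\epsilon_i\in\{0,1\}$, form a basis. The Bockstein $\beta$ is the derivation with $\beta\tau_i=z_i$ and $\beta z_i=0$. The mod $p$ reduction $u_i\in B$ of $s_{p^i}$ is Milnor's $\xi_i$ (or $\xi_i^2$ if $p=2$), so
$$u_i=\pm z_i+(\text{a polynomial in }z_1,\dots,z_{i-1}). \tag{4}$$
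The homology of $(B,\beta)$ is $\mathbb F_p$ in degree $0$. The Bockstein spectral sequence therefore shows that $p$ annihilates the finitely generated $\mathbb Z_{(p)}$-modules $\pi_kA^e$ for $k>0$. In particular,
$$p\,s_j=0\qquad(j\ge2). \tag{5}$$
Finally, at every prime the Poincaré series of $H_*(H\mathbb F_p;\mathbb F_p)$ is
$$\Pi(q)=\prod_{i\ge1}\frac{1+q^{2p^{i-1}-1}}{1-q^{2p^i-2}}. \tag{6}$$

## 3. The classes and their relations

**Proof of (a).** Let $P_k$ be the complex projective space of $\lambda^0\oplus\lambda^{-1}\oplus\dots\oplus\lambda^{-k}$, based at $P_0$. The usual affine chart gives
$$P_k/P_{k-1}=S^{V_k},\qquad V_k=\lambda\oplus\lambda^2\oplus\dots\oplus\lambda^k .$$
Put $n=p^i$. Then $P_1=S^\lambda$ and $V_n\cong2p^{i-1}\rho$.

For $j<k$, the difference $V_k-V_j$ is a nonzero complex representation, so $\pi_{V_k-V_j-1}H=0$ by (1). Induction over the cells gives
$$\widetilde H_{V_n-1}(P_{n-1})=0,\qquad \widetilde H^{\lambda+1}(P_n/P_1)=0 .$$
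Hence the homology generator of the top cell lifts to a class $\mu\in\widetilde H_{V_n}(P_n)$. Likewise, the cohomology generator of $P_1$ extends to a class $x\in\widetilde H^\lambda(P_n)$.

For a cohomology class $y\colon Y\to\Sigma^\alpha H$, let $y_*\colon\widetilde H_\star(Y)\to\pi_{\star-\alpha}A$ be the $\pi_\star H$-linear map induced by $H\otimes y$. Define
$$t_i=x_*\mu\in\pi_{d_i}A .$$
With complex orientations, the underlying classes of $\mu$ and $x$ are the fundamental class of $\mathbb CP^n$ and its degree-two generator. So $\operatorname{res}t_i=s_n$.

It remains to show that $\theta t_i=0$. Because $\theta$ is a map of spheres, $\theta t_i=(\theta x)_*\mu$. The class $\theta x$ has integer degree $2$, so it is an ordinary cohomology class on $P_n/G$. Thus $\theta x=g^*c$ for a based $G$-map $g\colon P_n\to K$, where $G$ acts trivially on $K$.

Inflation along $H\mathbb Z_{(p)}=H^G\to H$ lets us regard $c$, $\gamma_j$ and $s_j=c_*\gamma_j$ as equivariant classes of integer degree, and it preserves (5). The $\gamma_j$ form a $\pi_\star H$-basis of $\widetilde H_\star(K)$ dual to the $c^j$. Expanding $g_*\mu$ in this basis gives the finite sum
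$$\theta t_i=c_*g_*\mu=\sum_{j\ge1}\langle c^j,g_*\mu\rangle\,s_j=\sum_{j\ge1}\theta^j\langle x^j,\mu\rangle\,s_j .$$
The term $j=1$ vanishes because $\langle x,\mu\rangle\in\pi_{V_n-\lambda}H=0$, by (1). For $j\ge2$, the factor $\theta^j$ is divisible by $p$ by (2), and $ps_j=0$ by (5). So every term vanishes. ∎

**Proof of (b).** The power maps $S^\lambda\to S^{\lambda^k}$, for $1\le k<p$, smash together to give a map $\omega\colon S^{(p-1)\lambda}\to S^{V_{p-1}}$ of underlying degree $(p-1)!$. Since $2\rho=2+V_{p-1}$, the class $\omega\theta t_i^p$ has degree $n_i$. The group $G$ acts trivially on $\pi_*A^e$, so $\operatorname{res}Nt_i=(\operatorname{res}t_i)^p$. Applying the Frobenius relation twice gives
$$0=\omega\,\theta\,t_i^p=(p-1)!\,\operatorname{tr}_{n_i}(\operatorname{res}Nt_i)=(p-1)!\;p\,Nt_i .$$
Since $(p-1)!$ is a unit, $pNt_i=0$. ∎

The next two sections prove (c).

## 4. The map $f^e$ is an equivalence

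The source and target of $f^e$ have finitely generated homotopy groups over $\mathbb Z_{(p)}$. By Nakayama's lemma, it suffices to show that the mod $p$ reduction
$$\bigotimes_i H_*(X_i^e;\mathbb F_p)\longrightarrow B$$
is an isomorphism. This map commutes with Bocksteins and is the product of its restrictions to the factors. We show that it is triangular.

Order the basis monomials of $B$ lexicographically, with $z_1<\tau_1<z_2<\tau_2<\cdots$, comparing exponents of larger generators first. A nonzero product of leading monomials is the leading monomial of the product. This holds for $p=2$ as well: in $\mathbb F_2[z_1,\tau_1,\tau_2,\dots]$ the exponent of $\tau_i$ is $2a_{i+1}+\epsilon_i$, so our order is the usual lexicographic order on that polynomial ring.

Fix $i$. Apart from $S^0$, the spectrum $X_i^e$ is a sum of Moore spectra indexed by $m\ge0$ and $1\le k\le p$, where $k=p$ labels the summand $M(p)$. Up to sign, the two cells of the summand $(m,k)$ map to
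$$u_i^{pm+k}\quad\text{and}\quad u_i^{pm}y_k,\qquad\text{for some }y_k\in B\text{ with }\beta y_k=u_i^k .$$

By (4), the leading monomial of $u_i$ is $z_i$. We claim that the leading monomial of $y_k$ is $z_i^{k-1}\tau_i$. This monomial occurs in $y_k$, because it is the only one whose Bockstein involves $z_i^k$. It is also the largest monomial of its degree, because
$$|y_k|\le p(2p^i-2)+1<|z_{i+1}| .$$

The images of the cells of $X_i^e$ therefore have leading monomials $1$, $z_i^{pm+k}$ and $z_i^{pm+k-1}\tau_i$. This list contains each $z_i^a\tau_i^\epsilon$ exactly once. Multiplying over $i$, each basis monomial of $B$ is the leading monomial of the image of exactly one cell of $X^e$. So these images form a basis of $B$. ∎

## 5. The map $\Phi f$ is an equivalence

**Lemma.** Let $Y$ be a direct sum of finite $G$-spectra. If a map of $H$-modules $h\colon H\otimes Y\to M$ is an underlying equivalence, then $\pi_*\Phi h$ is injective.

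*Proof.* Write $Y=\bigoplus_\alpha Y_\alpha$ with each $Y_\alpha$ finite, and let $F$ be the fiber of $h$. Since $\pi_*\Phi$ preserves sums, it suffices to show that each of the $\mathbb F_p[b]$-linear maps
$$\varphi\colon\pi_*\Phi F\to\pi_*\Phi(H\otimes Y_\alpha)$$
is zero. As $F^e\simeq0$, we have $F^G\simeq\Phi F$, so $\varphi$ factors through $\pi_*(H\otimes Y_\alpha)^G$. These groups vanish in large degrees, because $Y_\alpha$ is built from finitely many cells $S^r$ and $G_+\otimes S^r$. Hence, for any $y$, we have $b^k\varphi(y)=\varphi(b^ky)=0$ when $k$ is large. By (3), the target of $\varphi$ has no $b$-torsion, so $\varphi(y)=0$. ∎

By §4 and the Lemma, $\pi_*\Phi f$ is injective. By (3), it is an isomorphism if $H_*(\Phi X;\mathbb F_p)$ and $H_*(\Phi H;\mathbb F_p)$ have the same finite dimension in each degree. Since $\Phi H\simeq\bigoplus_{k\ge0}\Sigma^{2k}H\mathbb F_p$, the Poincaré series of the latter is $\Pi(q)/(1-q^2)$.

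For the former, fix $i$ and put $w=q^{2p^{i-1}}$. The map $\Phi\theta\colon S^{-2}\to S^0$ is null. So the geometric fixed points of $S^{d_i}$, $S^{n_i}$, $C\theta$ and $M(p)$ have mod $p$ Poincaré series $w$, $q^{-2}w^p$, $1+q^{-1}$ and $1+q$, respectively. The series of $\Phi X_i$ is therefore
$$
\begin{aligned}
1+\frac{(1+q^{-1})(w+\dots+w^{p-1})+q^{-2}w^p(1+q)}{1-q^{-2}w^p}
&=\frac{(1+q^{-1}w)(1+w+\dots+w^{p-1})}{1-q^{-2}w^p}\\[4pt]
&=\frac{1+q^{2p^{i-1}-1}}{1-q^{2p^i-2}}\cdot\frac{1-q^{2p^i}}{1-q^{2p^{i-1}}}.
\end{aligned}
$$
Take the product over $i\ge1$. The first factors give $\Pi(q)$, by (6), and the second factors telescope to $1/(1-q^2)$. The two Poincaré series agree, so $\Phi f$ is an equivalence. Together with §4, this proves (c). ∎

## 6. Remarks

**Remark 1 (the hypothesis of the Lemma).** Proposition 5.1 of the arXiv version of [SW] concerns an underlying equivalence of bounded below $H\underline{\mathbb Z}$-modules. It asserts that such a map is an equivalence if, for source and target, $\pi_*\Phi$ is free over $\mathbb F_p[b]$ and has the same finite dimension in each degree.

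The zero endomorphism of $M=H\otimes\widetilde{EG}$ is a counterexample. Indeed, $M$ is connective, $M^e\simeq0$, and $\pi_*\Phi M=\mathbb F_p[b]$. The step that fails is the claimed injectivity of $\pi_*\Phi M[b^{-1}]\to\pi_*M^{tG}$, whose target is zero here. Our Lemma uses instead that $X$ is a *sum* of finite spectra, whereas $\widetilde{EG}$ is only a colimit of them. I make no claim about the corresponding passage in the journal version.

**Remark 2 (conjugate generators).** The proofs of (b) and (c) use only $\theta t_i=0$ and property (4) of the underlying classes. Both also hold for the images of the $t_i$ under the interchange of the two factors of $A$. So the theorem holds with either convention for the classical generators.

**Remark 3 (mod $p$ coefficients).** Since $H\underline{\mathbb F}_p\simeq H\otimes M(p)$, the theorem gives the mod $p$ splitting of [SW]:
$$H\underline{\mathbb F}_p\otimes H\underline{\mathbb F}_p\simeq H\underline{\mathbb F}_p\otimes X\otimes M(p)\simeq(H\underline{\mathbb F}_p\oplus\Sigma H\underline{\mathbb F}_p)\otimes X .$$
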